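# The Sample Complexity of Multireference Alignment for Every Translation Distribution, Dimension and Noise Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** In multireference alignment, a signal of length $L$ is estimated from noisy copies whose circular translations follow an unknown distribution $\rho$. Abbe et al. showed that, for fixed $L$ and vanishing signal-to-noise ratio (SNR), the sample complexity scales as $\mathrm{SNR}^{-2}$ if $\rho$ is aperiodic and as $\mathrm{SNR}^{-3}$ if $\rho$ has a period below $L/2$. We replace this dichotomy by an explicit formula for the minimax risk. It holds for every $L$, SNR and $\rho$ once the sample size exceeds an explicit threshold, with constants that depend only on the conditioning of the signal's Fourier transform. The formula produces intermediate rates, such as $L^2\,\mathrm{SNR}^{-5/2}$ for a smooth non-uniform distribution. We also determine the exact exponent of the sample complexity for Gaussian signals at $\mathrm{SNR}=\alpha\log L$. It has a second phase transition at $\alpha=2/3$, below the known one at $\alpha=2$.

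## I. Introduction

Multireference alignment (MRA) is a basic model of estimation under a hidden group action, motivated largely by cryo-electron microscopy. The data are
$$Y_j=R_{S_j}x+\sigma G_j,\qquad j=1,\dots,N,$$
where $x\in\mathbb R^L$, $L\ge3$, and $(R_sx)[i]=x[i-s]$. The $G_j\sim\mathcal N(0,I)$ and $S_j\sim\rho$ are independent, and $\rho$ is an unknown distribution on $\mathbb Z_L$. The error of an estimator $\widehat X$ is
$$\mathrm{MSE}=\mathbb E\,d(\widehat X,x)^2/\|x\|^2,\qquad d(x',x)=\min_s\|R_sx'-x\|.$$
We write $\lambda=\|x\|^2/\sigma^2$ for the SNR.

Abbe, Bendory, Leeb, Pereira, Sharon and Singer [1] fixed $L$, $\rho$ and a signal with non-vanishing discrete Fourier transform (DFT), and let $\lambda\to0$. They found that the sample complexity scales as $\lambda^{-2}$ for aperiodic $\rho$, and as $\lambda^{-3}$ when $\rho$ has a period below $L/2$. This leaves open how the two rates are joined when $\rho$ is nearly periodic, how they depend on $L$, and what happens when $\lambda$ is not small. We answer these three questions together.

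We quantify the hypothesis on the DFT by a constant $\kappa\ge1$:
$$\mathcal X=\{x:\ \|x\|^2=\lambda\sigma^2,\quad \kappa^{-1}\|x\|\le|(Fx)[k]|\le\kappa\|x\|\text{ for all }k\}.$$
Here $(Fx)[k]=\sum_jx[j]e^{-2\pi\iota jk/L}$. Let $T=\{t\in\mathbb Z_L:2t\ne0\}$, let $Z\sim\mathcal N(0,1)$, and set
$$\delta_t=\|\rho-R_t\rho\|^2,\qquad q=\sum_s\rho[s]\,\mathbb E\min\{1,\ \rho[s]e^{\lambda/2+\sqrt\lambda Z}\},$$
$$J_t=\begin{cases}\lambda^2\delta_t+\lambda^3\|\rho\|^2,&\lambda\le1,\\ \lambda q,&\lambda>1,\end{cases}\qquad J=\min_{t\in T}J_t,\qquad V=\sum_{t\in T}\frac1{J_t}.$$

**Main Result (informal):** *For every $L$, $\lambda$ and $\rho$, reaching a small MSE $\varepsilon$ takes $V/\varepsilon$ observations, up to factors that depend only on $\kappa$. This is attained without knowledge of $\rho$.*

Throughout, $c$, $C$ and the constants in $\lesssim$, $\asymp$, $O(\cdot)$ depend only on $\kappa$. Estimators may use $L,N,\sigma,\lambda,\kappa$. For the formal statement, let $\mathcal P(\rho)$ be the set of distributions $\rho'$ such that $|F\rho'|\ge|F\rho|/2$ entrywise if $\lambda\le1$, and such that $q(\rho')\ge q(\rho)$ if $\lambda>1$.

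**Theorem I.1.** *Let $\rho$ be any distribution. Suppose that $N\ge CL^2V$ if $\lambda\le1$, and that $N\ge CL\log^2(eN\lambda)/q$ if $\lambda>1$. Then*
$$\inf_{\widehat X}\ \sup_{x\in\mathcal X,\ \rho'\in\mathcal P(\rho)}\mathrm{MSE}\ \asymp\ \frac VN .$$

For fixed $L,\rho$ and $\lambda\to0$, the order of $V$ is $\lambda^{-3}$ if some $t\in T$ is a period of $\rho$, and $\lambda^{-2}$ otherwise. These are the exponents of [1], including their exceptional period $L/2$. The following examples, all for $\lambda\le1$, show what the formula adds.

| Distribution | Order of $V$ |
|---|---|
| uniform | $L^2\lambda^{-3}$ |
| $\delta_t\gtrsim\lVert\rho\rVert^2$ for all $t\in T$ | $L\lVert\rho\rVert^{-2}\lambda^{-2}$ |
| $\rho[s]=\frac1L\big(1+\frac12\cos\frac{2\pi s}L\big)$ | $L^2\lambda^{-2}\min\{L,\lambda^{-1/2}\}$ |

In the last row $\delta_t=\sin^2(\pi t/L)/(2L)$. This distribution is aperiodic, yet its exponent is $5/2$ throughout $L^{-2}\le\lambda\le1$.

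Section II reviews earlier work. Section III proves the lower bound. Section IV proves the upper bound for $\lambda\le1$, together with an interpolation between the two rates of [1] that holds for every $N$. Section V proves the upper bound for $\lambda>1$. Section VI treats Gaussian signals, and Section VII states what remains open. Most proofs are in the Appendix.

**Notation.** We rescale so that $\sigma=1$ and write $a=\sqrt\lambda$. The standard basis is $(e_s)$. The circulant matrix with first column $z$ is $C_z$, and the diagonal matrix with diagonal $z$ is $D_z$. For $x\in\mathcal X$, the singular values of $C_x$ lie in $[a/\kappa,\kappa a]$. Vectors and moment tensors carry the Euclidean norm. Other matrices carry the operator norm unless marked by $\mathrm F$.

For $\theta=(x,\rho)$, the law of one observation is $P_\theta$, and $M^d_\theta=\sum_s\rho[s](R_sx)^{\otimes d}$. Replacing $\theta$ by $(R_sx,R_{-s}\rho)$ changes neither the law nor the loss; we call this *realigning* $\theta$. We write $P_0=\mathcal N(0,I)$ and $H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$. Since $\delta_t\le2\|\rho\|^2$ and $|T|\ge L/2$,
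$$J_t\le3\lambda^2\|\rho\|^2,\qquad V\ge\max\Big\{\frac1J,\ \frac L{6\lambda^2\|\rho\|^2}\Big\}\qquad(\lambda\le1).\tag{1}$$

## II. Related work

### A. Multireference alignment in fixed dimension

The exponent 3 for uniform translations is due to [2], [3], and the exponent 2 to [1]. The principle that the first identifying moment sets the exponent was extended to other groups in [4], [5], and to general weak-signal models in [6]. The asymptotic efficiency of moment estimators is studied in [7]. These results do not give the optimal dependence on $L$ or on $\rho$.

### B. Multireference alignment in high dimension

The two closest works assume uniform translations.

Dou, Fan and Zhou [8] treat continuous rotations. For nearly flat spectra, and in our normalization, they obtain the rate $L^2/(N\lambda^3)$ when $\lambda\lesssim1$ and $N\gtrsim L^3\lambda^{-3}\log L$. They obtain the rate $L/(N\lambda)$ when $\lambda\ge C\log L$. They also treat slowly decaying spectra, which we do not.

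Romanov, Bendory and Ordentlich [9] study Gaussian signals with $\lambda=\alpha\log L$ and find a phase transition at $\alpha=2$. Below it they prove lower bounds, the strongest being $L^{2-\alpha}$ for $\alpha<1$.

To our knowledge, matching dimension-explicit bounds were not known for non-uniform $\rho$, nor for any $\rho$ in the window between constant SNR and $2\log L$.

### C. Borrowed techniques

Whitening the second moment comes from [1], and Hermite comparisons of divergences with moments come from [2]. Assouad's method was applied to MRA in [8], and the rate-distortion argument in [9]. Our low-SNR pilot combines the VC analysis of median-of-means [10] with the intersection of confidence sets [11]. Both estimators follow Le Cam's one-step principle, and the third-order correction resembles a tensor power iteration [12]. Truncated likelihood ratios, and the change of regime that they produce, are familiar from sparse detection [13].

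## III. Information-theoretic lower bounds

The lower bound holds at every signal, even when the estimator is told the power spectra of $x$ and $\rho$.

**Theorem III.1.** *Let $x\in\mathcal X$ and let $\rho$ be a distribution. If $\lambda\le1$, assume $N\ge L/(\lambda\min_s\rho[s])^2$. For every estimator there is a pair $(x',\rho')$ with $|Fx'|=|Fx|$ and $|F\rho'|=|F\rho|$ at which*
$$\mathrm{MSE}\gtrsim\min\{1,V/N\}.$$
*If $\lambda>1$, one may take $\rho'=\rho$.*

### A. Standard facts

We use four standard facts; see [14] for the Gaussian ones. Here $G\sim P_0$.

**(F1)** For a smooth vector field $U=U(G)$ with polynomially bounded derivatives,
$$\mathbb E(\langle G,U\rangle-\operatorname{div}U)^2=\mathbb E\|U\|^2+\mathbb E\operatorname{tr}\big((\nabla U)^2\big).$$

**(F2)** Define the Hermite tensors by $e^{\langle\mu,y\rangle-\|\mu\|^2/2}=\sum_d\langle\mu^{\otimes d},\mathrm{He}_d(y)\rangle/d!$. Then $\mathbb E\,\mathrm{He}_d(\mu+G)=\mu^{\otimes d}$. By hypercontractivity,
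$$\Big\|\sum_d\langle A_d,\mathrm{He}_d\rangle\Big\|_{L^4(P_0)}^2\le\sum_d3^dd!\,\|A_d\|^2 .$$

**(F3)** If standard normal variables $Z_s$ are jointly Gaussian with covariance $\Sigma$, then $\operatorname{Var}\sum_sf_s(Z_s)\le\|\Sigma\|\sum_s\operatorname{Var}f_s(Z_s)$. This follows from the Hermite expansion, since entrywise powers of $\Sigma$ have norm at most $\|\Sigma\|$.

**(F4)** We have $(\mathbb E_Pf-\mathbb E_{P'}f)^2\le2H^2(P,P')(\mathbb E_Pf^2+\mathbb E_{P'}f^2)$. If a path of laws indexed by $[-1,1]$ has Fisher information at most $\mathcal I$, then its endpoints satisfy $H^2\le\mathcal I$.

### B. Fisher information along rotations

**Lemma III.2.** *If $\|x\|=a$ and $\|C_x\|\le\kappa a$, then $m(Y)=\mathbb E[R_Sx\mid Y]$ satisfies $\mathbb E\|m(Y)\|^2\le18\kappa^4\lambda q$.*

*Proof.* See Appendix A.

**Lemma III.3.** *Let $x\in\mathcal X$, and let $B$ be a real antisymmetric circulant matrix with first column $b$.*

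*(a) The path $\tau\mapsto(e^{\tau B}x,\rho)$ has Fisher information $O(\|B\|^2\lambda q)$.*

*(b) Let $\lambda\le1$. Wherever $e^{-\tau B}\rho\ge0$, the path $\tau\mapsto(e^{\tau B}x,e^{-\tau B}\rho)$ has Fisher information*
$$O\Big(\lambda^2\sum_tb[t]^2\delta_t+\lambda^2\|B\rho\|^2+\lambda^3\|\rho\|^2\|b\|^2\Big).$$

*Proof.* See Appendix B.

In (b), moving $\rho$ keeps the first moment constant. The entries of $e^{-\tau B}\rho$ still sum to one, because $B\mathbf 1=0$.

### C. Assouad's lemma for an orbit

**Lemma III.4.** *There is $\eta_0=\eta_0(\kappa)>0$ with the following property. Let $x\in\mathcal X$. Let $B_1,\dots,B_n$ be real antisymmetric circulant matrices with mutually orthogonal first columns $b_j$ and $\sum_jB_j^\top B_j\preceq\eta_0^2I$. Put $A_\omega=\sum_j\omega_jB_j$ and $x_\omega=e^{A_\omega}x$.*

*Let $\Omega$ contain at least $99\%$ of $\{\pm1\}^n$. Suppose that the pairs $\theta_\omega=(x_\omega,\rho_\omega)$ satisfy $H^2(P_{\theta_\omega},P_{\theta_{\omega'}})\le1/(9N)$ whenever $\omega,\omega'\in\Omega$ differ in one coordinate. Then every estimator has $\mathrm{MSE}\gtrsim\sum_j\|b_j\|^2$ at some $\theta_\omega$ with $\omega\in\Omega$.*

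*Proof.* See Appendix C.

*Proof of Theorem III.1.* For one $t$ from each pair $\{t,-t\}\subset T$, take
$$B_t=\tau_t(R_t-R_{-t}),\qquad\tau_t^2=\frac c{J_t\max\{N,V\}}.$$
Then $\sum B_t^\top B_t\preceq2cI$, $\ \sum\|b_t\|^2=c\min\{1,V/N\}$ and $\|B_t\rho\|^2\le4\tau_t^2\delta_t$.

If $\lambda>1$, let $\rho_\omega=\rho$ and let $\Omega$ be the whole cube.

If $\lambda\le1$, let $\rho_\omega=e^{-A_\omega}\rho$ and $\Omega=\{\omega:\|A_\omega\rho\|\le\min_s\rho[s]\}$. The average of $\|A_\omega\rho\|^2$ over the cube is $\sum\|B_t\rho\|^2\le2cL/(N\lambda^2)$. By Markov's inequality, $\Omega$ is large enough when $c$ is small. Moreover $\|\rho_\omega-\rho\|\le\|A_\omega\rho\|$, and the right side is convex in $\omega$. Hence $\rho_\omega\ge0$ on $\Omega$ and on the edges joining its points.

In both cases, Lemma III.3 bounds the Fisher information along an edge by $C\tau_t^2J_t\le Cc/N$. Now apply (F4) and Lemma III.4. ∎

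## IV. Provable estimation from moments at low SNR

In this section $\lambda\le1$.

**Theorem IV.1.** *There are estimators, not depending on $\rho$, with the following guarantees for all $x\in\mathcal X$ and all $\rho$.*

*(a) If $N\ge CL^2/J$, then $\mathrm{MSE}\lesssim V/N$.*

*(b) For every $N$,*
$$\mathrm{MSE}\lesssim\frac L{NJ}+\frac1{N\lambda^3\|\rho\|^2}.$$
*The second term can be dropped if $\lambda\ge1/L$, or if the error is measured up to a global sign.*

*Proof.* See Appendix F.

Part (b) joins the two rates of [1] with no condition on the sample size.

**Corollary IV.2.** *Let $L\ge8$, $0\le\delta\le c$ and $\min\{\delta,1/L\}\le\lambda\le1$. For every $N$, the minimax MSE over $x\in\mathcal X$ and over all $\rho$ with $\min_{t\in T}\delta_t\ge\delta$ is of order*
$$\min\Big\{1,\ \frac L{N(\lambda^2\delta+\lambda^3/L)}\Big\}.$$

*Proof.* See Appendix G.

Over these classes, aperiodicity starts to help when $\delta$ exceeds $\lambda/L$.

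### A. A pilot estimate

Let $\Theta$ be the set of pairs $(x,\rho)$ with $x\in\mathcal X$, and let $M_\theta=(M^2_\theta,M^3_\theta)$. For the true pair $\theta$ and a pilot $\tilde\theta=(\tilde x,\tilde\rho)\in\Theta$, put
$$\mathcal D=\|M_\theta-M_{\tilde\theta}\|,\qquad\eta=\frac{\mathcal D}{\sqrt J},\qquad\zeta=\frac{\mathcal D}{\lambda\|\rho\|}\le\sqrt3\,\eta,\qquad w=C_{\tilde x}^{-1}x.$$
The density $dP_\theta/dP_0$ has norm at most $e^{\lambda/2}$ in $L^2(P_0)$. Hence (F2) and Cauchy–Schwarz give
$$\mathbb E_\theta\langle A,\mathrm{He}_d(Y)\rangle^2\lesssim\|A\|^2,\qquad d=2,3.\tag{2}$$

**Lemma IV.3.** *From $n\ge CL$ observations one can construct $\tilde\theta\in\Theta$ such that $\mathbb P(\mathcal D^2>z/n)\le Ce^{-cz}$ for all $z\ge CL$. In particular, $\mathbb E\mathcal D^4\lesssim(L/n)^2$.*

*Proof.* See Appendix D.

### B. Stable moment inversion

The next lemma needs no gap between the entries of $\rho$ and loses no power of $L$.

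**Lemma IV.4.** *Suppose that $\eta\le c$. After realigning $\theta$, and possibly replacing $\tilde x$ by $-\tilde x$ in the definition of $w$,*
$$\|w-e_0\|\lesssim\eta,\qquad\|\rho-\tilde\rho\|\lesssim\mathcal D/\lambda,\qquad|w[t]-e_0[t]|\lesssim\zeta+\eta^2\quad(t\notin T).$$

*Proof.* See Appendix E.

### C. Refining the pilot

We re-estimate each coordinate $w[t]$ from whichever moment carries more information about it. Let $\tilde\delta_t=\|\tilde\rho-R_t\tilde\rho\|^2$, and let $n_t$ be the component of $\tilde\rho$ orthogonal to $R_{-t}\tilde\rho$.

**Algorithm 1.**

1. Compute $\tilde\theta$ from the first half of the data. Choose the sign of $\tilde x$ so that $\mathbf 1^\top\tilde x$ has the sign of $\sum_j\mathbf 1^\top Y_j$ over that half.
2. For $d=2,3$, let $\widehat Q^d$ be the average of $(C_{\tilde x}^{-1})^{\otimes d}\mathrm{He}_d(Y_j)$ over the second half.
3. For $t\notin T$, set $\hat w[t]=e_0[t]$. For $t\in T$, set
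$$\hat w[t]=\begin{cases}\|n_t\|^{-2}\sum_sn_t[s]\,\widehat Q^2[s+t,s],&\tilde\delta_t\ge\lambda\|\tilde\rho\|^2,\\[2pt] \|\tilde\rho\|^{-2}\sum_s\tilde\rho[s]\,\widehat Q^3[s+t,s,s],&\text{otherwise.}\end{cases}$$
4. Return the projection of $C_{\tilde x}\hat w$ onto the ball $\{\|z\|\le a\}$.

*Proof of Theorem I.1 for $\lambda\le1$.* By Parseval's identity, every $\rho'\in\mathcal P(\rho)$ has $J_t(\rho')\ge J_t(\rho)/4$. The upper bound follows from (1) and Theorem IV.1(a).

For the lower bound, apply Theorem III.1 to $\frac12(\rho+\mathbf 1/L)$. Its entries are at least $1/(2L)$, and its value of $V$ is at least $V(\rho)$. Every distribution with the same power spectrum lies in $\mathcal P(\rho)$. The required condition $N\ge4L^3/\lambda^2$ follows from (1). ∎

## V. Provable estimation at moderate and high SNR

In this section $\lambda>1$.

**Theorem V.1.** *There is an estimator, not depending on $\rho$, such that $\mathrm{MSE}\lesssim L/(N\lambda q)$ for all $x\in\mathcal X$ and all $\rho$ with $N\ge CL\log^2(eN\lambda)/q$.*

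*Proof.* See Appendix K.

Together with Theorem III.1, this completes the proof of Theorem I.1. The estimator uses softly truncated likelihood ratios in place of moments.

### A. Truncated likelihood ratios

Let $\varphi(z)=1/(1+e^{-z})$ and $g_0=0$. For $r>0$, put
$$g_r(z)=\varphi\big(a(z-a)+\tau_r\big),\qquad\tau_r=\min\{0,\ \lambda/2+\log r\}.$$
Let $\Gamma_r(m)=\mathbb E g_r(m+Z)$, $\ K_r(m)=\mathbb E g_r(m+Z)^2$ and $p_r=\Gamma_r(a)$.

**Lemma V.2.** *The following hold for $0<\eta\le1$, with absolute constants.*

1. *$0\le g_r'\le ag_r$, and $|g_r^{(j)}|\le Ca^jg_r$ for $j\le3$. Also $\mathbb E[g_r(m+Z)^2Z^4]\le Ca^4K_r(m)$.*
2. *$q/2\le\sum_s\rho[s]p_{\rho[s]}\le q$.*
3. *$r'p_r\le\eta\,rp_r+\eta^{-1}r'p_{r'}$.*
4. *$K_r(m)\le e^2rp_r$ if $m\le1/a$.*
5. *$K_r(m)\le\Gamma_r(m)\le2e^{-\eta^2\lambda/2}p_r$ if $m\le(1-\eta)a$.*

*Proof.* See Appendix H.

### B. Statistics that separate the translates

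The translates of $x$ are correlated. We remove this interference with the dual vector $x^*=C_x^{-\top}e_0$, which satisfies $\langle x^*,R_tx\rangle=e_0[t]$.

Define $(\mathsf A_vh)(y)=\langle v,y\rangle h(y)-\langle v,\nabla h(y)\rangle$. Gaussian integration by parts gives $\mathbb E(\mathsf A_vh)(\mu+G)=\langle v,\mu\rangle\,\mathbb Eh(\mu+G)$. For a *reference pair* $\theta=(x,\rho)\in\Theta$ and vectors $u,v$, set
$$f_{u,v}(y)=\sum_s(\mathsf A_{x^*}\mathsf A_u\mathsf A_v\,\mathsf g_s)(R_{-s}y),\qquad\mathsf g_s(y)=g_{\rho[s]}(\langle y,x\rangle/a).$$
Let the data come from $\theta'=(x',\rho')\in\Theta$. Write $\mu_t=R_tx'$, $\ m_t=\langle\mu_t,x\rangle/a\le a$ and $q'=q(\rho')$. Then
$$\mathbb E_{\theta'}f_{u,v}=\sum_t\beta_t\langle x^*,\mu_t\rangle\langle u,\mu_t\rangle\langle v,\mu_t\rangle,\qquad\beta_t=\sum_s\rho'[s+t]\,\Gamma_{\rho[s]}(m_t).\tag{3}$$
Parts 2 and 3 of Lemma V.2 give
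$$0\le\beta_t\le\sum_s\rho'[s+t]\,p_{\rho[s]}\le\min\{q+q',\ q/4+4q'\}.\tag{4}$$

**Lemma V.3.** *If $\|u\|\le\kappa/a$, then*
$$\mathbb E_{\theta'}f_{u,v}^2\lesssim(q+q')\big[(1+d(x,x')^2)\|v\|^2+\langle v,x\rangle^2\big].$$

*Proof.* See Appendix I.

**Lemma V.4.** *For all $\theta,\theta'\in\Theta$,*
$$H^2(P_\theta,P_{\theta'})\gtrsim(q+q')\min\{1,d(x,x')^2\}.$$
*Moreover, if $H^2(P_\theta,P_{\theta'})\le c(q+q')$ and $\|x-x'\|=d(x,x')$, then $\beta_0\gtrsim q+q'$.*

*Proof.* See Appendix J.

### C. The estimator

We use the Le Cam–Birgé theorem [15] in the following form. For a finite set of laws $\mathcal M$, there is an estimator $\widetilde P\in\mathcal M$ based on $n$ samples such that, whenever the true law $P$ is within Hellinger distance $n^{-1/2}$ of $\mathcal M$,
$$\mathbb P\big(H^2(P,\widetilde P)>C(1+\log|\mathcal M|+z)/n\big)\le e^{-z}\qquad(z\ge0).\tag{5}$$
We have $H(P_\theta,P_{\theta'})\le\|x-x'\|+\|\sqrt\rho-\sqrt{\rho'}\|$. Hence $\Theta$ has a Hellinger $N^{-1/2}$-net of log-cardinality $O(L\log(eN\lambda))$.

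**Algorithm 2.**

1. Apply (5) to this net and the first half of the data, obtaining $\tilde\theta$.
2. With $\tilde\theta$ as reference, define $\Phi\in\mathbb R^L$ by letting $\langle\Phi,v\rangle$ be the average of $f_{\tilde x^*,v}(Y_j)$ over the second half.
3. Return the projection of $a\Phi/\|\Phi\|$ onto the unit ball centered at $\tilde x$. If $\Phi=0$, return $\tilde x$.

## VI. Connection with the Gaussian signal model

Consider the model of [9]: $X\sim\mathcal N(0,I_L)$, $\rho$ is uniform, and $\sigma^2=L/(\alpha\log L)$. Let $N^*(L,\alpha,\varepsilon)$ be the least $N$ for which some estimator has $\mathbb E\,d(\widehat X,X)^2\le\varepsilon L$. Gaussian signals do not have bounded $\kappa$, but the tools above still determine the exponent.

**Theorem VI.1.** *For fixed $\alpha>0$ and $\varepsilon\in(0,1)$, we have $N^*=L^{1+\psi(\alpha)+o(1)}$ as $L\to\infty$, where*
$$\psi(\alpha)=\begin{cases}1-\alpha,&\alpha\le2/3,\\ (2-\alpha)^2/(8\alpha),&2/3\le\alpha\le2,\\ 0,&\alpha\ge2.\end{cases}$$

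*Proof.* See Appendix L.

Thus the exponent in the lower bound $L^{2-\alpha}$ of [9] is sharp for $\alpha\le2/3$ and is not sharp for $2/3<\alpha<1$.

## VII. Discussion

At low SNR, the risk depends on $\rho$ through its autocorrelation. It can be well below the scale $L/(\lambda\max\rho)^2$ predicted informally in [1] for the spectral method. For example, if $\max\rho\asymp1/L$ and $\delta_t\asymp1/L$ on $T$, then $V$ is smaller by a factor of $L$.

The ideal statement would be a risk of order $\min\{1,V/N\}$ for every $N$. In the form of Theorem III.1, its lower half is false. Take $\rho=(1-\beta)e_0+\beta\mathbf 1/L$. Every $\rho'$ with the same power spectrum has $\max\rho'\ge\|\rho'\|^2\ge1-2\beta$. The sample mean therefore has MSE at most $16\beta^2+2L/(N\lambda)$. At $N=\lceil L/\lambda^2\rceil$ this tends to zero as $\beta,\lambda\to0$, although $V/N\gtrsim1$. So some condition on $N$ is necessary.

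We have not settled the upper half. For $\lambda\le1$ and $N<CL^2/J$ we have only Theorem IV.1(b). That bound is sharp over the classes of Corollary IV.2, but it can exceed $V/N$ for an individual $\rho$.

Finally, our estimators assume that $\lambda$ and $\kappa$ are known, and their pilots use exhaustive search. We do not know whether the same rates, at the same sample sizes, can be reached in polynomial time.

## Appendix

### A. Proof of Lemma III.2

Let $\Lambda_s(y)=\rho[s]e^{\langle y,R_sx\rangle-\lambda/2}$ and $\Lambda=\sum_s\Lambda_s=dP_\theta/dP_0$. The posterior of $S$ is $\pi_s=\Lambda_s/\Lambda$, and $m=C_x\pi$. It suffices to show that $\mathbb E\|\pi\|^2\le18\kappa^2q$. We may assume $q\le1/4$.

Note that $q=\mathbb E\min\{1,\Lambda_S\}=\sum_s\mathbb E_0\Lambda_s\min\{1,\Lambda_s\}$. With $\Lambda'=\sum_s\min\{1,\Lambda_s\}\le\Lambda$,
$$\mathbb E\|\pi\|^2=\mathbb E\pi_S\le2q+P_\theta(\Lambda<\tfrac12)\le2q+P_0(\Lambda'<\tfrac12).$$
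Since $\min\{1,z\}\ge z-z\min\{1,z\}$, we have $\mathbb E_0\Lambda'\ge1-q\ge3/4$. By (F3),
$$\operatorname{Var}_0\Lambda'\le\kappa^2\sum_s\mathbb E_0\min\{1,\Lambda_s\}^2\le\kappa^2q.$$
Chebyshev's inequality gives $P_0(\Lambda'<1/2)\le16\kappa^2q$. ∎

### B. Proof of Lemma III.3

The matrices $e^{\tau B}$ are orthogonal and circulant. They preserve $\mathcal X$ and both claimed bounds, so it suffices to consider $\tau=0$.

(a) By antisymmetry, the score is
$$\langle Y,Bm\rangle=\langle Y-m,Bm\rangle=\mathbb E[\langle G,Bm(Y)\rangle\mid Y].$$
Hence the Fisher information is at most $\mathbb E\langle G,Bm(Y)\rangle^2$. Condition on $S$ and apply (F1) to $U=Bm$. Here $\nabla U=B\Sigma$, where $\Sigma=\operatorname{Cov}(R_Sx\mid Y)\succeq0$. Therefore $\operatorname{div}U=0$ and
$$\operatorname{tr}\big((\nabla U)^2\big)=-\|\Sigma^{1/2}B\Sigma^{1/2}\|_{\mathrm F}^2\le0.$$
The information is thus at most $\mathbb E\|Bm\|^2$, and Lemma III.2 applies.

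(b) A dot denotes the derivative in $\tau$. Jensen's inequality gives $\Lambda\ge e^{\langle y,M^1\rangle-\lambda/2}$, so $\mathbb E_0\Lambda^{-2}\le e^3$. By (F2), the information satisfies
$$\mathbb E_0[\dot\Lambda^2/\Lambda]\lesssim\|\dot\Lambda\|^2_{L^4(P_0)}\le\sum_d3^d\|\dot M^d\|^2/d!.$$
We have $\dot M^0=0$, $\ \dot M^1=0$ and $\dot M^2=C_x(BD_\rho-D_\rho B-D_{B\rho})C_x^\top$. Moreover $\|BD_\rho-D_\rho B\|_{\mathrm F}^2=\sum_tb[t]^2\delta_t$.

For $d\ge3$, the tensor $\dot M^d$ is the image under $C_x^{\otimes d}$ of a sum of $d+1$ terms. One is $-\sum_s(B\rho)[s]e_s^{\otimes d}$. The others are index permutations of $\sum_s\rho[s]Be_s\otimes e_s^{\otimes(d-1)}$. Thus
$$\|\dot M^d\|\le(\kappa a)^d\big(\|B\rho\|+d\|\rho\|\|b\|\big).$$
Summing over $d$ proves the claim. ∎

### C. Proof of Lemma III.4

Put $b_\omega=\sum_j\omega_jb_j$ and $E=\sum_j\|b_j\|^2\le\eta_0^2$. Then $A_\omega x=C_xb_\omega$. For small $\eta_0$, the distance $h=\|x_\omega-x\|\le\kappa a\eta_0$ is at most $a/(4\kappa)$.

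*Alignment.* Let $X'$ be the translate of $\widehat X$ nearest to $x$, and let $d=d(\widehat X,x_\omega)$. We claim that $\|X'-x_\omega\|\le3d$. This is clear if $X'$ is also nearest to $x_\omega$. Otherwise two different translates of $\widehat X$ lie within $d+h$ of $x$. Since $\|x-R_tx\|\ge\sqrt2a/\kappa$ for $t\ne0$, this forces $d\ge h$. Hence $\|X'-x_\omega\|\le d+2h\le3d$.

*Linearization.* Let $r_\omega=x_\omega-x-C_xb_\omega$. The eigenvalues of $A_\omega$ are $\iota\phi_k$, where each $\phi_k$ is a Rademacher sum of variance at most $\eta_0^2$. These variances average to $E$ over $k$. We have $|e^{\iota\phi}-1-\iota\phi|\le\phi^2/2$ and $\mathbb E\phi_k^4\le3(\mathbb E\phi_k^2)^2$. So the average of $\|r_\omega\|^2$ over $\Omega$ is at most $\kappa^2\lambda\eta_0^2E$. The statistic $\hat b=C_x^{-1}(X'-x)$ satisfies
$$\|\hat b-b_\omega\|\le(\kappa/a)(3d+\|r_\omega\|).$$

*Testing.* Draw $\omega$ uniformly from $\Omega$. For each $j$, at least $98\%$ of $\Omega$ consists of pairs that differ only in coordinate $j$. The $N$-sample laws of such a pair are within total variation $\sqrt{NH^2}\le1/3$. So $\omega_j\langle\hat b,b_j\rangle\le0$ with probability at least $1/4$. By orthogonality,
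$$E/4\le\mathbb E\|\hat b-b_\omega\|^2\le18\kappa^2\,\mathbb Ed^2/\lambda+2\kappa^4\eta_0^2E.$$
Choose $\eta_0$ so that $2\kappa^4\eta_0^2\le1/8$. ∎

### D. Proof of Lemma IV.3

For an integer $k$ with $C_0L\le k\le n$, form $k$ disjoint blocks of $\lfloor n/k\rfloor$ observations. Let $\widehat M_i$ be the average of $(\mathrm{He}_2,\mathrm{He}_3)$ over block $i$. Let $\mathcal C_k$ be the set of $\bar\theta\in\Theta$ such that, for every $A=M_{\theta'}-M_{\theta''}$ with $\theta',\theta''\in\Theta$, at most $k/4$ blocks satisfy
$$\langle A,\widehat M_i-M_{\bar\theta}\rangle^2>C_1\|A\|^2k/n.\tag{6}$$

Take $\bar\theta=\theta$. For large $C_1$, each event (6) has probability at most $1/8$, by (2) and Chebyshev's inequality. The event is defined by one polynomial inequality of degree at most 8 in the $4L$ parameters $(\theta',\theta'')$. Such a family has VC dimension $O(L)$ [16]. By the VC inequality [17], if $C_0$ is large then all empirical frequencies are within $1/8$ of their probabilities, except with probability $e^{-ck}$. Thus $\mathbb P(\theta\notin\mathcal C_k)\le e^{-ck}$.

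If $\theta',\theta''\in\mathcal C_k$, take $A=M_{\theta'}-M_{\theta''}$ and a block on which (6) fails for both. This gives $\|A\|^2\le4C_1k/n$.

Choose $\tilde\theta$ in $\bigcap_{k\le k'\le n}\mathcal C_{k'}$ for the smallest $k\ge C_0L$ that makes this set nonempty. For $k=n+1$ the set is taken to be $\Theta$. For any $C_0L\le k\le n$, with probability at least $1-Ce^{-ck}$ the true pair lies in every $\mathcal C_{k'}$ with $k'\ge k$. In that case $\theta,\tilde\theta\in\mathcal C_k$, so $\mathcal D^2\le4C_1k/n$. Larger deviations are excluded because $\mathcal D\le C$ always. ∎

### E. Proof of Lemma IV.4

Let $W=C_w=C_{\tilde x}^{-1}C_x$ and $v=W^{-\top}e_0$. Then $\|W^{\pm1}\|\le\kappa^2$ and $\|w\|\asymp1$. The whitened difference of second moments,
$$\Xi=WD_\rho W^\top-D_{\tilde\rho},$$
satisfies $\|\Xi\|_{\mathrm F}\lesssim\mathcal D/\lambda$. Its product with $W^{-\top}$ has entries
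$$(\Xi W^{-\top})[s+t,s]=w[t]\rho[s]-v[t]\tilde\rho[s+t].\tag{7}$$
Therefore
$$\sum_t\|w[t]\rho-v[t]R_{-t}\tilde\rho\|^2\lesssim\mathcal D^2/\lambda^2.\tag{8}$$

*Second moment.* Let $\vartheta_t\in[0,\pi/2]$ be the angle between $R_t\rho$ and $\tilde\rho$. By (8),
$$\|\rho\|^2\sum_tw[t]^2\vartheta_t^2\lesssim\mathcal D^2/\lambda^2.\tag{9}$$
Since $\sqrt{\delta_{t-t'}}\le\|\rho\|(\vartheta_t+\vartheta_{t'})$, we get $\lambda^2\sum_{t,t'}w[t]^2w[t']^2\delta_{t-t'}\lesssim\mathcal D^2$.

*Third moment.* Applying $C_x^{-1}\otimes C_{\tilde x}^{-1}\otimes C_{\tilde x}^{-1}$ to $M^3_\theta-M^3_{\tilde\theta}$ gives
$$\sum_s\rho[s]\,e_s\otimes R_sw\otimes R_sw-\sum_s\tilde\rho[s]\,W^{-1}e_s\otimes e_s\otimes e_s.$$
The second sum vanishes where the last two indices differ. Hence $\lambda^3\|\rho\|^2\sum_{t\ne t'}w[t]^2w[t']^2\lesssim\mathcal D^2$.

*Localization.* Adding the two bounds gives $\sum_{t-t'\in T}w[t]^2w[t']^2\lesssim\eta^2$. So some $t'$ satisfies $\sum_{t\in t'+T}w[t]^2\lesssim\eta^2$, and we realign so that $t'=0$. If $L$ is even, a further shift by $L/2$ ensures $|w[0]|\ge|w[L/2]|$. Changing the sign of $\tilde x$ preserves $\Xi$ and (7)–(9). We may therefore assume that $w[0]$ is positive and $w[0]\gtrsim1$.

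*Remaining coordinates.* For nonnegative vectors $y,y'$ and real $b,b'$, we have $\|by-b'y'\|\ge\big|b\|y\|-b'\|y'\|\big|/\sqrt2$. With $\gamma=\|\tilde\rho\|/\|\rho\|$, (8) therefore yields $\|w-\gamma v\|\lesssim\zeta$. Multiplying by $W^\top$ gives
$$W^\top w=\gamma e_0+O(\zeta).\tag{10}$$
Now $\lambda=\|x\|^2=\langle C_{\tilde x}^\top\tilde x,W^\top w\rangle=\gamma\lambda+O(\lambda\zeta)$, so $\gamma=1+O(\zeta)$.

If $L$ is even, entry $L/2$ of (10) reads $2w[0]w[L/2]=O(\zeta+\eta^2)$. Entry $0$ reads $\|w\|^2=1+O(\zeta)$. These give both claims about $w$. Finally, by (9),
$$\|\rho-\tilde\rho\|\le\|\rho\|(|\gamma-1|+\vartheta_0)\lesssim\mathcal D/\lambda.\qquad∎$$

### F. Proof of Theorem IV.1

Conditionally on the first half of the data, (2) gives
$$\mathbb E\widehat Q^d=Q^d:=\sum_s\rho[s](R_sw)^{\otimes d},\qquad\operatorname{Var}\langle A,\widehat Q^d\rangle\lesssim\frac{\|A\|^2}{N\lambda^d}.\tag{11}$$

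(a) We analyze Algorithm 1. Let $\mathcal E$ be the event that $\eta^2\le c/L$ and that the empirical sum in Step 1 has the sign of $\mathbf 1^\top x$. By Lemma IV.3, the first condition fails with probability at most
$$Ce^{-cNJ/L}\le Ce^{-c\sqrt{NJ}}\lesssim1/(NJ).$$
Since $|\mathbf 1^\top x|\ge a/\kappa$, the second fails with probability $O(L/(N\lambda))$. The normalized loss is at most 4, so by (1) the complement of $\mathcal E$ contributes $O(V/N)$.

Now work on $\mathcal E$. With the sign supplied by Lemma IV.4, $|\mathbf 1^\top w-1|\le\sqrt L\|w-e_0\|\le1/2$. As $\mathbf 1^\top x=(\mathbf 1^\top\tilde x)(\mathbf 1^\top w)$, Step 1 selects this sign.

The function $\sqrt{J_t}$ is a norm of $\rho$, bounded by $\sqrt5\lambda\|\rho\|$. Hence $|\sqrt{J_t(\tilde\rho)}-\sqrt{J_t}|\lesssim\mathcal D=\eta\sqrt J$, and $J_t(\tilde\rho)\asymp J_t$ on $T$. Likewise $\|\tilde\rho\|\asymp\|\rho\|$. We claim that, conditionally on the first half,
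$$\mathbb E(\hat w[t]-w[t])^2\lesssim\frac1{J_t}\Big(\frac1N+\frac{\mathcal D^4}J\Big)\qquad(t\in T).\tag{12}$$

*Case $\tilde\delta_t\ge\lambda\|\tilde\rho\|^2$.* Off the diagonal, $Q^2$ equals $\Xi=\Xi W^{-\top}+\Xi(I-W^{-\top})$. Every column of $I-W^{-\top}$ has norm $O(\eta)$. By (7), Lemma IV.4, and Cauchy–Schwarz in each row of $\Xi$,
$$\big(Q^2[s+t,s]\big)_s=w[t]\tilde\rho-v[t]R_{-t}\tilde\rho+O(\mathcal D\eta/\lambda),$$
with the error measured in Euclidean norm. Since $\tilde\rho\ge0$, we have $\|n_t\|^2\ge\tilde\delta_t/2\gtrsim J_t/\lambda^2$. The squared bias is thus $O(\mathcal D^2\eta^2/J_t)$. By (11), the variance is $O(1/(NJ_t))$. This proves (12).

*Case $\tilde\delta_t<\lambda\|\tilde\rho\|^2$.* Now $J_t\lesssim\lambda^3\|\rho\|^2\le J$, and
$$\big(Q^3[s+t,s,s]\big)_s=\sum_jw[j]^2w[j+t]R_j\rho=w[t]\tilde\rho+O(\eta^2\|\rho\|).$$
The squared bias is $O(\mathcal D^4/J^2)$ and the variance is $O(1/(N\lambda^3\|\rho\|^2))$. Again (12) follows.

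The coordinates outside $T$ contribute $O(\zeta^2+\eta^4)$. By Lemma IV.3, $\mathbb E\mathcal D^4/J\lesssim L^2/(N^2J)\lesssim1/N$. Summing over $t$ and using (1),
$$\mathbb E\big[\|\hat w-w\|^2;\mathcal E\big]\lesssim\frac VN+\frac L{N\lambda^2\|\rho\|^2}+\frac1{NJ}\lesssim\frac VN.$$
Since $\|C_{\tilde x}\hat w-x\|\le\kappa a\|\hat w-w\|$, part (a) follows.

(b) If $N<CL$, the claim is trivial because $J\le3$. Otherwise take the pilot of Lemma IV.3, with no change of sign. Its normalized loss up to sign is $O(\eta^2)$. This follows from Lemma IV.4 if $\eta\le c$, and from boundedness otherwise. Also $\mathbb E\eta^2\lesssim L/(NJ)$.

To fix the sign, multiply $\tilde x$ by the sign of $\sum_s\tilde\rho[s]\widehat Q^3[s,s,s]$. If $\eta\le c$, then $w=\pm e_0+O(\eta)$, and this statistic has mean
$$\sum_tw[t]^3\langle R_t\rho,\tilde\rho\rangle=\pm\|\rho\|^2(1+O(\eta)).$$
By (11) and Chebyshev's inequality, the sign is wrong with probability $O(1/(N\lambda^3\|\rho\|^2))$. When $\lambda\ge1/L$, this is $O(L/(NJ))$ by (1). ∎

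### G. Proof of Corollary IV.2

On this class $J\ge\lambda^2\delta+\lambda^3/L$. The second term in Theorem IV.1(b) is at most $L/(N\lambda^3)$, which is of the required order if $\delta\le\lambda$. If $\lambda\ge1/L$, it can be dropped. This proves the upper bound.

For the lower bound, let $n=\lfloor L/4\rfloor$. Let $\nu$ be the Fejér distribution, with $(F\nu)[k]=(1-|k|/n)_+$ for $|k|\le L/2$. For $t\ne0$, a fixed proportion of the integers $|k|\le n/2$ have $|\sin(\pi kt/L)|$ bounded below by an absolute constant. Therefore
$$\|\nu-R_t\nu\|^2\ge\frac1L\sum_{|k|\le n/2}\sin^2(\pi kt/L)\ge c_0>0.$$
Take $\rho=(1-\beta)\mathbf 1/L+\beta\nu$ with $\beta^2=\delta/c_0\le1$. Then $\delta\le\delta_t\lesssim\delta$ for $t\ne0$, and $\|\rho\|^2\lesssim1/L+\delta$.

For $n\le k<L/2$, let $B_k$ have first column $b_k[t]=(2\tau/L)\sin(2\pi kt/L)$. There are at least $L/4$ such $k$, and the $b_k$ are orthogonal. We have $\|b_k\|^2=2\tau^2/L$, $\ \sum_kB_k^\top B_k\preceq\tau^2I$ and $B_k\rho=0$.

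The paths of Lemma III.3(b) thus leave $\rho$ fixed, and their information is $O((\lambda^2\delta+\lambda^3/L)\tau^2/L)$. Apply Lemma III.4 with $\tau^2$ equal to a small multiple of the claimed rate. ∎

### H. Proof of Lemma V.2

1. The derivative bounds follow from $\varphi'=\varphi(1-\varphi)$. For $h(z)=g_r(m+z)^2$, integration by parts gives $\mathbb E[hZ^4]\le3\mathbb E[hZ^2]+2a\,\mathbb E[h|Z|^3]$. Hölder's inequality under the measure weighted by $h$ then gives $\mathbb E[hZ^4]\le Ca^4\,\mathbb Eh$.

2. Let $U=re^{\lambda/2+aZ}$. If $\tau_r<0$, then $p_r=\mathbb E[U/(1+U)]$. If $\tau_r=0$, then $p_r=1/2$ and $\mathbb P(U\ge1)\ge1/2$. In both cases $p_r\le\mathbb E\min\{1,U\}\le2p_r$.

3. This is clear if $r'\le\eta r$. Otherwise $p_r\le p_{r'/\eta}\le p_{r'}/\eta$.

4. Since $g_r(z)\le re^{az-\lambda/2}$, a change of measure gives $K_r(0)\le rp_r$. Moreover $0\le K_r'\le2aK_r$.

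5. The function $\Psi(z)=\mathbb E\varphi(z+aZ)$ is log-concave, being a convolution of log-concave functions. Since $\tau_r\le0$ and $\varphi(z)\le e^{\eta z}$,
$$\frac{\Gamma_r((1-\eta)a)}{p_r}=\frac{\Psi(\tau_r-\eta\lambda)}{\Psi(\tau_r)}\le\frac{\Psi(-\eta\lambda)}{\Psi(0)}\le2e^{-\eta^2\lambda/2}.\qquad∎$$

### I. Proof of Lemma V.3

Let $k_s=\mathsf A_u\mathsf A_v\mathsf g_s$, and define the vector field $U(y)=C_x^{-\top}\big(k_s(R_{-s}y)\big)_s$. Then $f_{u,v}=\langle y,U\rangle-\operatorname{div}U$. Write $Y=R_Sx'+G$, condition on $S$, and use (F1) together with $\|C_x^{-1}\|\le\kappa/a$. This gives
$$\mathbb E_{\theta'}f_{u,v}^2\lesssim\lambda\,\mathbb E\|U\|^2+\mathbb E\|\nabla U\|_{\mathrm F}^2\lesssim\sum_{s,t}\rho'[s+t]\,\mathbb E\big(k_s^2+\|\nabla k_s\|^2/\lambda\big)(\mu_t+G).$$

Let $A(y)=\|v\|+|\langle v,x\rangle|+|\langle v,y\rangle|$. By Lemma V.2(1), $\|\nabla^j\mathsf A_v\mathsf g_s\|\lesssim a^jA\,\mathsf g_s$ for $j\le2$. Hence
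$$|k_s|+\|\nabla k_s\|/a\lesssim(1+|\langle u,y\rangle|)\,A(y)\,\mathsf g_s(y).$$
Decompose $G=Zx/a+G^\perp$. At $y=\mu_t+G$ we have $\mathsf g_s(y)=g_{\rho[s]}(m_t+Z)$ and
$$|\langle u,y\rangle|\lesssim1+|Z|/a+|\langle u,G^\perp\rangle|,\qquad|\langle v,y\rangle|\le|\langle v,\mu_t\rangle|+|\langle v,x\rangle||Z|/a+|\langle v,G^\perp\rangle|.$$
The independence of $Z$ and $G^\perp$, and the fourth-moment bound of Lemma V.2(1), now give
$$\mathbb E_{\theta'}f_{u,v}^2\lesssim\sum_t\chi_t\big(\|v\|^2+\langle v,x\rangle^2+\langle v,\mu_t\rangle^2\big),\qquad\chi_t=\sum_s\rho'[s+t]K_{\rho[s]}(m_t).\tag{13}$$

Call $t$ *close* if $m_t>(1-\frac1{4\kappa^2})a$, that is, if $\|\mu_t-x\|<a/(\sqrt2\kappa)$. Distinct $\mu_t$ are at least $\sqrt2a/\kappa$ apart, so at most one $t$ is close. For that $t$, we have $\chi_t\le q+q'$ and $|\langle v,\mu_t\rangle|\le|\langle v,x\rangle|+\|v\|\,d(x,x')$.

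For every other $t$, Lemma V.2(5) and (4) give $\chi_t\le2e^{-c\lambda}(q+q')$. Since $\sum_t\langle v,\mu_t\rangle^2\le\kappa^2\lambda\|v\|^2$, these indices contribute $O((q+q')\|v\|^2)$ to $\sum_t\chi_t\langle v,\mu_t\rangle^2$.

It remains to bound $\sum_t\chi_t$. By Lemma V.2(4), the indices with $m_t\le1/a$ contribute at most $e^2q$. There are at most $\kappa^2\lambda^2$ other indices, because $\sum_tm_t^2\le\kappa^2\lambda$. Hence
$$\sum_t\chi_t\lesssim(1+\lambda^2e^{-c\lambda})(q+q')\lesssim q+q'.$$
Substituting these bounds in (13) finishes the proof. ∎

### J. Proof of Lemma V.4

For the first claim, assume by symmetry that $q\ge q'$, and write $d=d(x,x')$. Let $w=C_{x'}^{-1}x$. Realign $\theta'$ so that $|w[0]|$ is maximal, and put $b^2=\sum_{t\ne0}w[t]^2$. Then $b\le\kappa d/a$. Also $\|x-w[0]x'\|\le\kappa ab$, and since $\|x\|=\|x'\|$,
$$\|x-\operatorname{sign}(w[0])\,x'\|\le2\kappa ab.\tag{14}$$
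Put $b_0=1/(4\kappa^2)$.

*Case 1: $w[0]>0$ or $b\ge b_0$.* Here $d\asymp ab$, and we may assume $b>0$. Split $w=w_1+w_2$ into vectors with disjoint supports such that $\|w_1\|\asymp1$ and $\|w_2\|\asymp b$. If $w[0]^2\ge\|w\|^2/3$, take $w_1=w[0]e_0$. Otherwise add coordinates to $w_1$ until $\|w_1\|^2$ first reaches $\|w\|^2/3$.

Take $u=C_{x'}^{-\top}w_1/\|w_1\|$ and $v=C_{x'}^{-\top}w_2/\|w_2\|$. Then $\langle u,\mu_t\rangle\langle v,\mu_t\rangle=0$ for every $t$. By (3),
$$\mathbb E_{\theta'}f_{u,v}=0,\qquad\mathbb E_\theta f_{u,v}=\|w_1\|\|w_2\|\sum_s\rho[s]p_{\rho[s]}\gtrsim qd/a.$$
By Lemma V.3, both second moments are $O(q(1+d^2)/\lambda)$. Now (F4) gives $H^2\gtrsim qd^2/(1+d^2)$.

*Case 2: $w[0]<0$ and $b<b_0$.* Take $f=f_{x^*,x^*}$. By Lemma V.3 its second moments are $O(q+q')$, and $\mathbb E_\theta f\ge q/2$. By (14), $C_x^{-1}x'$ is within $1/2$ of $-e_0$. The term $t=0$ of (3) is therefore nonpositive, and (4) gives $\mathbb E_{\theta'}f\le2q(1/2)^3=q/4$. Hence $H^2\gtrsim q$.

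For the second claim, drop the assumption $q\ge q'$ and put $\bar q=q+q'$. The first claim gives $\|x-x'\|\lesssim\sqrt c$. For $f=f_{x^*,x^*}$, formulas (3) and (4) give $\mathbb E_{\theta'}f=\beta_0+O(\sqrt c\,\bar q)$. By (F4), $|\mathbb E_\theta f-\mathbb E_{\theta'}f|\lesssim\sqrt c\,\bar q$. Therefore
$$q/2-O(\sqrt c\,\bar q)\le\beta_0\le q/4+4q'.$$
Exchanging $\theta$ and $\theta'$ gives $q'/4\le4q+O(\sqrt c\,\bar q)$. For small $c$ this implies $q\gtrsim\bar q$, and so $\beta_0\gtrsim\bar q$. ∎

### K. Proof of Theorem V.1

We analyze Algorithm 2. Let $\ell=\log(eN\lambda)$ and $\mathcal E=\{H^2(P_\theta,P_{\tilde\theta})\le cq\}$. By (5) and the hypothesis on $N$,
$$\mathbb EH^4\lesssim(L\ell/N)^2,\qquad\mathbb P(\mathcal E^c)\le e^{-\ell}.$$
The squared error is always $O(\lambda)$, so $\mathcal E^c$ contributes $O(1/N)$ to its expectation.

Condition on a pilot in $\mathcal E$. Realign $\theta$ so that $d=\|x-\tilde x\|$ is minimal, and put $\bar q=q+q(\tilde\rho)$. By Lemma V.4, $d^2\lesssim H^2/q$, so $d$ is a small constant at most. In particular, $x$ lies in the ball of Step 3.

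The numbers $\langle\tilde x^*,R_tx\rangle$ form a vector within $\kappa d/a$ of $e_0$. By (3), (4) and Lemma V.4,
$$\mathbb E\Phi=\sum_t\beta_t\langle\tilde x^*,R_tx\rangle^2R_tx=\gamma x+r,\qquad\gamma\gtrsim\bar q,\quad\|r\|\lesssim\bar qd^2/a.$$
For a unit vector $v\perp x$ we have $|\langle v,\tilde x\rangle|\le d\le1$. Lemma V.3 then gives $\operatorname{Var}\langle\Phi,v\rangle\lesssim\bar q/N$. It also gives $\operatorname{Var}\langle\Phi,x/a\rangle\lesssim\lambda\bar q/N$.

By Chebyshev's inequality, $\langle\Phi,x/a\rangle\ge\gamma a/2$ except with probability $O(1/(Nq))$. On the exceptional event the squared error is at most 4. Outside it, let $\Phi^\perp$ be the component of $\Phi$ orthogonal to $x$. Bounding a chord by the tangent of its angle gives $\|a\Phi/\|\Phi\|-x\|\le2\|\Phi^\perp\|/\gamma$. The conditional mean squared error is therefore
$$O\big(L/(Nq)+d^4/\lambda\big).$$
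Finally, $\mathbb E[d^4;\mathcal E]\lesssim(L\ell/(Nq))^2\lesssim L/(Nq)$. Dividing by $\lambda$ completes the proof. ∎

### L. Proof of Theorem VI.1

Put $x=X/\sigma$, $\ \lambda=\alpha\log L$ and $a=\sqrt\lambda$. By Gaussian tail bounds, with probability $1-O(L^{-10})$ the signal lies in
$$\mathcal X'=\{x:\ |\|x\|^2-\lambda|\le1,\ \ \|C_x\|\le\|x\|\log L\}.$$
At SNR $\lambda+O(1)$, substitute $aZ=z\log L$ in the definition of $q$. Laplace's method gives
$$\frac{\log q}{\log L}\to\max_z\Big[\min\{0,\ \alpha/2-1+z\}-\frac{z^2}{2\alpha}\Big]=-\psi(\alpha).$$
In the three ranges of $\alpha$, the maximizers are $z=\alpha$, $\ z=1-\alpha/2$ and $z=0$.

*Lower bound.* Since $\nabla\log(dP_x/dP_0)=m$, the Gaussian logarithmic Sobolev inequality gives $\mathrm{KL}(P_x\|P_0)\le\frac12\mathbb E\|m(Y)\|^2$. On $\mathcal X'$ this is at most $L^{-\psi+o(1)}$, by Lemma III.2 with $\kappa=\log L$. Elsewhere it is at most $\|x\|^2/2$, which contributes $O(L^{-2})$ on average. Hence
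$$I(X;Y_1,\dots,Y_N)\le N\,\mathbb E\,\mathrm{KL}(P_x\|P_0)\le NL^{-\psi+o(1)}.$$
Revealing the best alignment of $\widehat X$ adds at most $\log L$ to this mutual information. The Gaussian rate-distortion bound then gives $\frac L2\log\frac1\varepsilon\le NL^{-\psi+o(1)}+\log L$.

*Upper bound.* Let $x,x'\in\mathcal X'$ satisfy $d(x,x')^2\ge\varepsilon\lambda/2$. Drop the subscript $r=1/L$ from $g,\Gamma,K,p$, so that $p=L^{-\psi+o(1)}$. With $\xi=x/\|x\|$, define
$$f(y)=\sum_s\big(g(\langle y,R_s\xi\rangle)-\Gamma(0)\big).$$
For data generated by $x''\in\{x,x'\}$, put $m_t=\langle R_tx'',\xi\rangle\le a+1/a$. Then $\mathbb E[f\mid S]=\sum_t(\Gamma(m_t)-\Gamma(0))$, which does not depend on $S$. By the definition of $\mathcal X'$, both $\sum_tm_t^2$ and $|\sum_tm_t|$ are at most $L^{o(1)}$.

Let $m_*=(1-\varepsilon/5)a$. By Lemma V.2(5), $\Gamma(m_*)\le2pL^{-\alpha\varepsilon^2/50}$. By Lemma V.2(1), the remainder $\Gamma(m)-\Gamma(0)-m\Gamma'(0)$ has absolute value at most $C\lambda m^2\Gamma(m_*)$ for $m\le m_*$. For $m>m_*$, it is at least $-C\lambda m^2\Gamma(m_*)$.

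Under $x'$, all $m_t\le m_*$ for large $L$, so $\mathbb E_{x'}f=o(p)$. Under $x$, we have $\Gamma(m_0)\ge\Gamma(a-1/a)\ge p/e$, so $\mathbb E_xf\ge p/e-o(p)$.

Under either law, the Gaussian Poincaré inequality gives
$$\operatorname{Var}f\le\lambda(\log L)^2\sum_tK(m_t)\le pL^{o(1)}.$$
Indeed, the indices with $m_t\le1/a$ contribute at most $e^2p$ to the sum. There are at most $L^{o(1)}$ other indices, and each contributes at most $ep$. By (F4), $H^2(P_x,P_{x'})\ge L^{-\psi-o(1)}$, uniformly over such pairs.

Fix $\eta>0$ and let $N=\lceil L^{1+\psi+\eta}\rceil$. Apply (5) to a net of $\mathcal X'$ with log-cardinality $O(L\log L)$. With probability $1-o(1)$, the output $\tilde x$ satisfies $H^2(P_x,P_{\tilde x})\le L^{-\psi-\eta/2}$, and hence $d(\tilde x,x)^2<\varepsilon\lambda/2$. Since $\|\tilde x\|^2\le\lambda+1$, the remaining event contributes $o(\lambda)$ to the expected squared error. Thus $\widehat X=\sigma\tilde x$ satisfies $\mathbb E\,d(\widehat X,X)^2\le\varepsilon L$ for large $L$. ∎
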